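\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\Lip{\operatorname{Lip}}
\def\div{\operatorname{div}}
\def\eps{\varepsilon}
\def\kap{\varkappa}
\def\e{\mathbf{e}}

\begin{document}

\title[Reflectionless measures: a short proof]
{A short proof of the Jaye--Nazarov theorem on reflectionless measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaye and Nazarov proved that a Calder\'on--Zygmund operator with no non-trivial reflectionless measure is unbounded with respect to every non-zero $s$-dimensional measure, and that the $s$-Riesz transform in $\R^d$ is such an operator when $s\in(d-1,d)$. Together these statements give the theorem of Eiderman, Nazarov, and Volberg. We give short proofs of both. The first follows by blowing up at a Lebesgue point. The second follows from one induction on scales and a Harnack inequality.
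\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d\geq2$ is an integer and $0<s<d$. Let $K$ be a kernel on $\R^d\setminus\{0\}$ that is odd, homogeneous of degree $-s$, and H\"older continuous on the unit sphere. The associated Calder\'on--Zygmund operator (CZO) $T$ acts, for a measure $\mu$, by the formal rule $T_\mu(f)=K*(f\mu)$. Call $\mu$ \emph{nice} if $\mu(B(x,r))\leq\Lambda r^s$ for some $\Lambda$ and all balls. A nice measure is \emph{good} if $T_\mu$ is bounded in $L^2(\mu)$, and \emph{$s$-dimensional} if $\mathcal H^s(\supp(\mu))<\infty$. This note concerns the following property, which a CZO may or may not have:
\begin{equation}\tag{$\dagger$}
\textit{No non-zero $s$-dimensional measure is good for $T$.}
\end{equation}

The $s$-Riesz transform, with kernel $K(x)=x/|x|^{s+1}$, is conjectured to satisfy ($\dagger$) for all $s\notin\mathbb Z$. Vihtil\"a \cite{Vih} ruled out measures of positive lower density. Prat \cite{Pra} settled the range $s\in(0,1)$, and Eiderman, Nazarov, and Volberg \cite{ENV} the range $s\in(d-1,d)$.

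Jaye and Nazarov \cite{JN} approached the problem through \emph{reflectionless} measures, whose potential is constant on their support in a weak sense (Definition \ref{refldef}). We reprove the three results stated in the introduction of their paper. The first is a reduction valid for every CZO.

\begin{thm}\label{reduction}
A CZO that has no non-zero good reflectionless measure satisfies $(\dagger)$.
\end{thm}

The second verifies the hypothesis for Riesz transforms of codimension less than one. We prove it for all nice measures, as in \cite[Proposition 3.3]{JN2}; the version in \cite{JN} concerns good measures.

\begin{prop}\label{liouville}
Let $s\in(d-1,d)$. Every nice reflectionless measure for the $s$-Riesz transform is zero.
\end{prop}

The Eiderman--Nazarov--Volberg theorem follows at once.

\begin{cor}
The $s$-Riesz transform satisfies $(\dagger)$ for $s\in(d-1,d)$.
\end{cor}

The third result costs only a few more lines.

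\begin{thm}\label{nowhere}
For every $s\in(0,d)$, a nice reflectionless measure for the $s$-Riesz transform has nowhere dense support.
\end{thm}

The plan of the proof is that of \cite{JN}, developed further in \cite{JN1,JN2}: blow up, show that a reflectionless measure ``collapses'' where its potential points in a fixed direction, and apply a maximum principle for the fractional Laplacian, a tool brought to this problem in \cite{ENV}. The simplification lies in how the three steps are carried out.

\begin{enumerate}
\item In \cite{JN}, Theorem \ref{reduction} is obtained from Riesz systems, a two-stage compactness argument, and a Carleson packing estimate. Here the Lebesgue differentiation theorem replaces all three.
\item The Collapse Lemma of \cite{JN} is proved by interlacing a decay of mass lemma, based on $L^2$ boundedness, with a density increment lemma, based on Lebesgue measure estimates. Our version (Proposition \ref{collapse}) has a hypothesis at a single scale and is proved by one induction of De Giorgi type, using only the growth condition. Boundedness of the potential is then a corollary, so no Cotlar inequality is needed.
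\item In \cite{JN}, the maximum principle is applied to an extremal reflectionless measure, constructed by a further compactness argument. We work with the given measure. The standard regularization of the Riesz kernel is an average of its translates against a positive weight, and this yields a Harnack inequality that finishes the proof.
\end{enumerate}

Several ingredients are borrowed. The use of antisymmetry to force geometric decay of mass comes from \cite{JN}. Blowing up at a typical point is the classical method of tangent measures; see \cite{Mat,Vih,JM}. Differentiation of the weak limit of the regularized operators appears in work of Mattila and Verdera \cite{MV}. The positive weight in step (3) is due to Silvestre \cite{Sil}, and we verify its properties in the appendix. Beyond standard measure theory, we quote only the fundamental solution of the fractional Laplacian.

Our arguments are qualitative, and do not recover the Wolff potential estimates of \cite{JN2,JNRT}. For the analogue of Proposition \ref{liouville} with $s\in(0,1)$, see Prat and Tolsa \cite{PT}.

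\section{Notation}

Measures are non-negative, Borel, and locally finite, and $m_d$ is Lebesgue measure. Balls are open. Weak convergence of measures is tested against $C_0(\R^d)$, the continuous functions of compact support. The real-valued Lipschitz functions of compact support form the space $\Lip_0(\R^d)$, and $\|f\|_{\Lip}$ is the Lipschitz constant of $f$.

The kernel $K$ takes values in $\mathbb C^{d'}$, which we regard as a real Euclidean space with inner product $v\cdot w$. We normalize it so that $|K(x)|\leq1$ and $|K(x)-K(x')|\leq|x-x'|^\alpha$ on the unit sphere, with $\alpha\in(0,1]$. For $\delta>0$, put $K_\delta(0)=0$ and
$$K_\delta(x)=K(x)\min\Bigl(1,\frac{|x|}{\delta}\Bigr)^{s+1},\qquad T_{\mu,\delta}(f)=K_\delta*(f\mu).$$
A measure $\mu$ is \emph{$\Lambda$-nice} if $\mu(B(x,r))\leq\Lambda r^s$ for all balls. It is \emph{$\Lambda$-good} if also $\|T_{\mu,\delta}\|_{L^2(\mu)\to L^2(\mu)}\leq\Lambda$ for all $\delta>0$. These are the definitions of \cite{JN}.

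Constants $C,c,C_j$ are positive and may depend on $d,s,\alpha,\Lambda$. Any further dependence is shown in parentheses.

\section{Regularized potentials}

Let $\mu$ be $\Lambda$-nice. Summation over dyadic annuli gives
\begin{equation}\label{growth}
\int_{B(x,r)}\frac{d\mu(y)}{|x-y|^{s-1}}\leq C_1r,\qquad
\int_{\R^d\setminus B(x,r)}\frac{d\mu(y)}{|x-y|^{s+\alpha}}\leq\frac{C}{r^\alpha}.
\end{equation}
For $N\geq1$, we have
\begin{equation}\label{smooth}
|K_\delta(x+h)-K_\delta(x)|\leq\frac{C(N)\,\delta^\alpha}{(\delta+|x|)^{s+\alpha}}\quad\text{if }|h|\leq N\delta.
\end{equation}
Indeed, if $|x|\leq2N\delta$ we use $|K_\delta|\leq\delta^{-s}$. Otherwise $K_\delta=K$ at both points, and $|K(x+h)-K(x)|\leq C|h|^\alpha|x|^{-s-\alpha}$.

It follows that
$$U_\delta(x)=U^\mu_\delta(x)=\int\bigl[K_\delta(x-y)-K_1(-y)\bigr]\,d\mu(y)$$
converges absolutely and is continuous in $x$. Using \eqref{smooth} with $N=1$ along a chain of points from $x$ to $x'$, we get
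\begin{equation}\label{space}
|U_\delta(x)-U_\delta(x')|\leq\int|K_\delta(x-y)-K_\delta(x'-y)|\,d\mu(y)\leq C_2\Bigl(1+\frac{|x-x'|}{\delta}\Bigr).
\end{equation}
For $\tau<\delta$, the kernel $K_\tau-K_\delta$ vanishes outside $B(0,\delta)$ and is bounded by $\min(\tau^{-s},|x|^{-s})$. Hence
\begin{equation}\label{scale}
|U_\tau(x)-U_\delta(x)|\leq\tau^{-s}\mu(B(x,\delta)).
\end{equation}

\begin{lem}\label{antisym}
For $f\in\Lip_0(\R^d)$, the limit $L_\mu(f)=\lim_{\delta\to0}\int fU_\delta\,d\mu$ exists, and
$$\Bigl|L_\mu(f)-\int fU_\delta\,d\mu\Bigr|\leq C_1\delta\,\|f\|_{\Lip}\,\mu(\{f\neq0\})\quad\text{for all }\delta>0.$$
\end{lem}

\begin{proof}
Let $\tau<\delta$. As the kernels are odd,
$$\int f\,(U_\tau-U_\delta)\,d\mu=\frac12\iint[f(x)-f(y)]\,(K_\tau-K_\delta)(x-y)\,d\mu(x)\,d\mu(y).$$
The integrand is at most $\|f\|_{\Lip}|x-y|^{1-s}$ in size. It vanishes unless $|x-y|<\delta$ and one of $x,y$ lies in $\{f\neq0\}$. By \eqref{growth}, the expression is therefore bounded by $C_1\delta\|f\|_{\Lip}\mu(\{f\neq0\})$. Now let $\tau\to0$.
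\end{proof}

\section{Reflectionless measures}

\begin{defn}\label{refldef}
A nice measure $\mu$ is \emph{reflectionless} if $L_\mu(f)=0$ for each $f\in\Lip_0(\R^d)$ of $\mu$-mean zero. Equivalently, there is a vector $a$ such that $L_\mu(f)=a\int f\,d\mu$ for all $f\in\Lip_0(\R^d)$.
\end{defn}

For good measures this is the definition in \cite{JN}. There one takes a ball $B\supset\supp(f)$, a point $z\in B$, and a cutoff $\varphi$ equal to $1$ on $2B$, and integrates
$$T_{\mu,\delta}(\varphi)+\int(1-\varphi(y))\bigl[K(\,\cdot-y)-K(z-y)\bigr]\,d\mu(y)$$
against $f\,d\mu$, in the limit $\delta\to0$. For small $\delta$, this function differs from $U_\delta$ on $B$ by a constant, which a function of mean zero does not detect.

\subsection{Weak limits}
The next lemma is standard (cf.\ \cite[Appendix A]{JN}).

\begin{lem}\label{weak}
If $\Lambda$-good measures $\mu_k$ converge weakly to $\nu$, then $\nu$ is $\Lambda$-good, and $L_{\mu_k}(f)\to L_\nu(f)$ for every $f\in\Lip_0(\R^d)$.
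\end{lem}

\begin{proof}
Balls are open, so $\nu$ is $\Lambda$-nice. Since $\mu_k\times\mu_k\to\nu\times\nu$ weakly, the inequality
$$\Bigl|\int T_{\mu_k,\delta}(f)\cdot h\,d\mu_k\Bigr|\leq\Lambda\|f\|_{L^2(\mu_k)}\|h\|_{L^2(\mu_k)}$$
passes to the limit for continuous compactly supported $f$ and $h$. Thus $\|T_{\nu,\delta}(f)\|_{L^2(\nu)}\leq\Lambda\|f\|_{L^2(\nu)}$ for $f\in C_0(\R^d)$. This extends to all of $L^2(\nu)$ by Fatou's lemma, because $K_\delta(x-\cdot\,)\in L^2(\nu)$ for each $x$.

The error in Lemma \ref{antisym} is uniform over $\Lambda$-nice measures. So it remains to check that $\int fU^{\mu_k}_\delta d\mu_k\to\int fU^\nu_\delta d\nu$ for fixed $\delta$. These are double integrals of the continuous function $f(x)[K_\delta(x-y)-K_1(-y)]$. By \eqref{growth} and \eqref{smooth}, the region $|y|>R$ contributes $O(R^{-\alpha})$ uniformly in $k$, and the convergence follows.
\end{proof}

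\subsection{The proof of Theorem \ref{reduction}}
Let $\mu\neq0$ be $s$-dimensional and $\Lambda$-good. We shall produce a non-zero $\Lambda$-good reflectionless measure.

Since $\mu(\R^d)\leq C\mathcal H^s(\supp(\mu))<\infty$, the functions $T_{\mu,\delta}(1)$ are bounded in $L^2(\mu)$. Let $g$ be their weak limit along some sequence $\delta\to0$. At $\mu$-almost every point $x$,
$$\limsup_{r\to0}\frac{\mu(B(x,r))}{r^s}>0\quad\text{and}\quad\lim_{r\to0}\frac1{r^s}\int_{B(x,r)}|g-g(x)|\,d\mu=0.$$
The first assertion holds because $\mathcal H^s(\supp(\mu))<\infty$, and a set $E$ on which the upper density is at most $\lambda$ has $\mu(E)\leq C\lambda\mathcal H^s(E)$ \cite[Theorem 6.9]{Mat}. The second is the Lebesgue differentiation theorem for $\mu$ \cite[Chapter 2]{Mat}, combined with niceness.

Translate one such point to the origin. Choose $r_k\to0$ so that the measures $\mu_k=r_k^{-s}\mu(r_k\,\cdot\,)$ satisfy $\inf_k\mu_k(B(0,1))>0$. They are $\Lambda$-good by homogeneity, so along a subsequence they converge weakly to a non-zero $\Lambda$-good measure $\nu$.

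Homogeneity also gives $U^{\mu_k}_\delta(x)=T_{\mu,r_k\delta}(1)(r_kx)-b_k$, where the vector $b_k=\int K_1(-y)\,d\mu_k(y)$ does not depend on $\delta$. Consequently
$$L_{\mu_k}(f)=\int f(x)\,[g(r_kx)-b_k]\,d\mu_k(x).$$
Put $a_k=g(0)-b_k$. If $f\in\Lip_0(\R^d)$ is supported in $B(0,R)$, then
$$\Bigl|L_{\mu_k}(f)-a_k\int f\,d\mu_k\Bigr|\leq\frac{\|f\|_\infty}{r_k^s}\int_{B(0,Rr_k)}|g-g(0)|\,d\mu\longrightarrow0.$$
By Lemma \ref{weak}, $a_k\int f\,d\mu_k\to L_\nu(f)$ for every $f$. Taking one $f$ with $\int f\,d\nu\neq0$, we see that $a_k$ converges to a vector $a$. Hence $L_\nu(f)=a\int f\,d\nu$ for all $f$, and $\nu$ is reflectionless.\qed

\section{The Collapse Lemma}\label{colsec}

In this section $\mu$ is a non-zero $\Lambda$-nice reflectionless measure for an arbitrary CZO. With $a$ as in Definition \ref{refldef}, set
$$u_\delta=U_\delta-a.$$
These functions obey \eqref{space} and \eqref{scale}, and Lemma \ref{antisym} becomes
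\begin{equation}\label{key}
\Bigl|\int fu_\delta\,d\mu\Bigr|\leq C_1\delta\,\|f\|_{\Lip}\,\mu(\{f\neq0\}).
\end{equation}
This inequality is the only way in which the reflectionless property is used.

\begin{prop}[The Collapse Lemma]\label{collapse}
For each $\eps>0$ there is $\kap=\kap(\eps)\in(0,\frac14]$ with the following property. If $\e$ is a unit vector and $\e\cdot u_{\kap r}\geq2\eps$ on $B(x_0,2r)$, then $\mu(B(x_0,r))=0$.
\end{prop}

The idea is a feedback loop. A lower bound for $\e\cdot u_\delta$ forces the mass to be small, by \eqref{key}. Small mass lets the lower bound survive at a finer scale, by \eqref{scale}.

\begin{proof}
Niceness, \eqref{scale}, and \eqref{key} are preserved when $\mu$ and $u_\delta$ are replaced by $r^{-s}\mu(x_0+r\,\cdot\,)$ and $u_{r\delta}(x_0+r\,\cdot\,)$. So take $x_0=0$ and $r=1$. Fix $\kap\in(0,\frac14]$ so small that $q=2C_1\sqrt\kap/\eps$ satisfies
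\begin{equation}\label{choice}
4^sq\leq\frac12\min\Bigl(1,\frac{\eps}{8^s\Lambda}\Bigr).
\end{equation}
For $k\geq0$, put
$$\delta_k=\min(\kap,4^{-k-1}),\quad B_k=B(0,1+2^{-k}),\quad B_k'=B(0,1+\tfrac34\,2^{-k}).$$
We prove by induction that
\begin{equation}\label{induct}
\e\cdot u_{\delta_k}\geq(1+2^{-k})\eps\ \text{ on }B_k,\quad\text{and}\quad\mu(B_k)\leq2^s\Lambda q^k.
\end{equation}
Since $q<1$, this will give $\mu(B(0,1))=0$. For $k=0$, \eqref{induct} holds by hypothesis and niceness. Assume it for some $k$.

Apply \eqref{key} to $f=\min\bigl(1,2^{k+2}\dist(\,\cdot\,,\R^d\setminus B_k)\bigr)$, which equals $1$ on $B_k'$. As $\delta_k\leq\sqrt\kap\,2^{-k-1}$, we obtain
$$\eps\mu(B_k')\leq\int f\,\e\cdot u_{\delta_k}\,d\mu\leq C_1\delta_k2^{k+2}\mu(B_k)\leq\eps q\,\mu(B_k).$$
Thus $\mu(B_{k+1})\leq\mu(B_k')\leq2^s\Lambda q^{k+1}$.

Now let $x\in B_{k+1}$. Then $B(x,\delta_k)\subset B_k'$, since $\delta_k\leq2^{-k-2}$. Either $\delta_{k+1}=\delta_k$ or $\delta_{k+1}=4^{-k-2}$. In both cases, \eqref{scale} and \eqref{choice} give
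$$|u_{\delta_{k+1}}(x)-u_{\delta_k}(x)|\leq4^{(k+2)s}\mu(B_k')\leq8^s\Lambda(4^sq)^{k+1}\leq2^{-k-1}\eps.$$
This proves \eqref{induct} for $k+1$.
\end{proof}

\subsection{Consequences}
Call a pair $(x,\delta)$, with $\delta>0$, \emph{admissible} if $\delta\geq\dist(x,\supp(\mu))$.

\begin{cor}\label{witness}
For each $\eps>0$ there is $N=N(\eps)\geq1$ such that, for every admissible pair $(x,\delta)$ and every unit vector $\e$, some point $x'\in B(x,N\delta)$ has $\e\cdot u_\delta(x')<\eps$.
\end{cor}

\begin{proof}
Put $\kap=\kap(\eps/2)$, $N=2/\kap$, and $r=\delta/\kap$. Then $r>\delta$, so $\mu(B(x,r))>0$. Hence the hypothesis of Proposition \ref{collapse} must fail.
\end{proof}

\begin{cor}\label{bounded}
The quantity $M=\sup\{|u_\delta(x)|:x\in\R^d,\ \delta>0\}$ is finite, and equals the supremum over admissible pairs.
\end{cor}

\begin{proof}
If $\delta<\rho=\dist(x,\supp(\mu))$, then $u_\delta(x)=u_\rho(x)$ by \eqref{scale}. So only admissible pairs matter. For such a pair, choose $\e$ with $\e\cdot u_\delta(x)=|u_\delta(x)|$. Corollary \ref{witness} with $\eps=1$ and \eqref{space} give $|u_\delta(x)|\leq1+C_2(1+N(1))$.
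\end{proof}

We also need the unregularized potential. Let $P(x)=\int_{B(x,1)}|x-y|^{-s}d\mu(y)$. Since $s<d$, Tonelli's theorem shows that $\int_BP\,dm_d\leq C$ for every ball $B$ of radius $1$. By \eqref{space},
\begin{equation}\label{fubini}
\int|K(x-y)-K_1(-y)|\,d\mu(y)\leq P(x)+C(1+|x|).
\end{equation}
Wherever $P(x)<\infty$, and so $m_d$-almost everywhere, dominated convergence lets us define
$$u(x)=\lim_{\delta\to0}u_\delta(x)=\int\bigl[K(x-y)-K_1(-y)\bigr]\,d\mu(y)-a.$$
Clearly $|u|\leq M$. The last corollary is used only for Theorem \ref{nowhere}.

\begin{cor}\label{vanish}
If $x\in\supp(\mu)$ and $P(x)<\infty$, then $u(x)=0$.
\end{cor}

\begin{proof}
Fix $\eps>0$ and a unit vector $\e$. Every pair $(x,\delta)$ is admissible, so Corollary \ref{witness} and \eqref{smooth} give
$$\e\cdot u_\delta(x)\leq\eps+C(\eps)\int\frac{\delta^\alpha\,d\mu(y)}{(\delta+|x-y|)^{s+\alpha}}.$$
For $\delta\leq1$, the integrand is dominated by $\min(|x-y|^{-s},|x-y|^{-s-\alpha})$, which is $\mu$-integrable. Letting $\delta\to0$, we get $\e\cdot u(x)\leq\eps$, for all $\e$ and $\eps$.
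\end{proof}

\section{The Riesz transform}

From now on $K(x)=x/|x|^{s+1}$. We keep the notation of Section \ref{colsec}.

\subsection{A Harnack inequality: the proof of Proposition \ref{liouville}}
The assumption $s>d-1$ enters only through the following fact about the kernel, which is essentially contained in \cite[Section 2.2]{Sil}. It is proved in Appendix \ref{app}.

\begin{lem}\label{mean}
Let $s\in(d-1,d)$. There is a function $\gamma$ with $\int\gamma\,dm_d=1$ and
\begin{equation}\label{gamma}
\frac{c}{(1+|x|)^{2d+1-s}}\leq\gamma(x)\leq\frac{C}{(1+|x|)^{2d+1-s}},
\end{equation}
such that $K_\delta=\gamma_\delta*K$ for all $\delta>0$, where $\gamma_\delta=\delta^{-d}\gamma(\,\cdot\,/\delta)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{liouville}]
Suppose that $\mu$ is a non-zero nice reflectionless measure. Lemma \ref{mean} gives
$$u_\delta=\gamma_\delta*u.$$
The change in the order of integration is justified by \eqref{fubini} and \eqref{gamma}, since $2d+1-s>d+1$.

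We claim that $M=0$. If not, let $N=N(M/2)$ be as in Corollary \ref{witness}. Take any admissible pair $(x,\delta)$, a unit vector $\e$ with $\e\cdot u_\delta(x)=|u_\delta(x)|$, and a point $x'\in B(x,N\delta)$ with $\e\cdot u_\delta(x')<M/2$. By \eqref{gamma}, $\gamma_\delta(x'-z)\leq C(N)\gamma_\delta(x-z)$ for all $z$. The function $v=M-\e\cdot u$ is non-negative, so
$$\frac M2<\gamma_\delta*v(x')\leq C(N)\,\gamma_\delta*v(x)=C(N)\bigl(M-|u_\delta(x)|\bigr).$$
By Corollary \ref{bounded}, the right-hand side can be made arbitrarily small. This contradiction proves the claim.

In particular, $(K_1-K_2)*\mu=u_1-u_2=0$. Now $K_1-K_2=-\nabla\psi$, where
$$\psi(x)=\int_{|x|}^\infty t\,\bigl[\max(1,t)^{-s-1}-\max(2,t)^{-s-1}\bigr]\,dt$$
is a $C^1$ function that is positive in $B(0,2)$ and zero elsewhere. So $\psi*\mu$ is constant. Its integral over $B(0,R)$ is $O(R^s)$ as $R\to\infty$, and $s<d$, so the constant is zero. Thus $\mu=0$, contrary to assumption.
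\end{proof}

For $s=d-1$, the identity $K_\delta=\gamma_\delta*K$ still holds, with $\gamma$ the normalized indicator function of the unit ball. The lower bound in \eqref{gamma} is lost, and so is the conclusion, since surface measure on a hyperplane is reflectionless.

\subsection{The divergence of the potential: the proof of Theorem \ref{nowhere}}
By Proposition \ref{liouville}, we may assume that $s\leq d-1$. The distribution $\div K$ is then a positive measure. It has density $(d-1-s)|x|^{-s-1}$ if $s<d-1$, and is a positive multiple of the point mass at $0$ if $s=d-1$.

Suppose that the closed set $\supp(\mu)$ contains a ball $B$. By Corollary \ref{vanish}, $u=0$ $m_d$-almost everywhere in $B$. Take a non-negative $\varphi\in C^\infty_0(B)$ that is not identically zero. By \eqref{fubini}, Fubini's theorem, and the identity $\int\nabla\varphi\,dm_d=0$,
$$0=-\int u\cdot\nabla\varphi\,dm_d=\int(\div K)*\varphi\,d\mu.$$
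The last integrand is non-negative, and is positive on the set $\{\varphi>0\}$, which has positive $\mu$-measure. This is impossible.\qed

\appendix

\section{The fractional Laplacian and the mean value kernel}\label{app}

\begin{proof}[Proof of Lemma \ref{mean}]
By homogeneity, it is enough to treat $\delta=1$. Put $\beta=d+1-s\in(1,2)$ and $\Phi(x)=|x|^{1-s}/(s-1)$, so that $\nabla\Phi=-K$. We use the classical fact that $\Phi$ is a positive multiple of the fundamental solution of $(-\Delta)^{\beta/2}$ \cite[Chapter I]{Lan}. Precisely, there are $b,b'>0$ such that $\widehat\Phi(\xi)=1/(b|\xi|^\beta)$, the operator
$$Ah(x)=b'\int\frac{2h(x)-h(x+y)-h(x-y)}{|y|^{d+\beta}}\,dm_d(y)$$
has symbol $b|\xi|^\beta$, one has $\Phi*A\varphi=\varphi$ for $\varphi\in C_0^\infty(\R^d)$, and $A\Phi(x)=0$ for $x\neq0$.

Let $\Gamma=\Phi$ outside $B(0,1)$, and $\Gamma(x)=\frac1{s-1}+\frac12(1-|x|^2)$ inside. Then $\Gamma$ is bounded and $\nabla\Gamma=-K_1$ is Lipschitz. Since $\beta<2$, the function
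$$\gamma=A\Gamma$$
is bounded and continuous. Note that $W=\Phi-\Gamma$ is non-negative, integrable, and zero outside $B(0,1)$.

\emph{The bounds \eqref{gamma}.} We have $\gamma(0)>0$, since $\Gamma$ has a strict maximum at $0$. For other points we use concavity, as in \cite{CC}. Write $\Gamma=F\circ\Phi$. Then $F'(\Phi(x))=\min(1,|x|)^{s+1}$, so $F$ is increasing and concave. For fixed $x\neq0$, the function
$$h=\Gamma(x)+F'(\Phi(x))\bigl(\Phi-\Phi(x)\bigr)-\Gamma$$
is therefore non-negative. It vanishes at $x$ and is positive near $0$. Since $A\Phi(x)=0$, we get $\gamma(x)=-Ah(x)>0$. If $|x|>1$, then $h=W$, and
$$\gamma(x)=2b'\int_{B(0,1)}\frac{W(z)}{|x-z|^{d+\beta}}\,dm_d(z).$$
This is comparable to $|x|^{-d-\beta}$ for $|x|\geq2$. Together with continuity and positivity, it gives \eqref{gamma}.

\emph{The convolution identity.} For $\varphi\in C_0^\infty(\R^d)$, Fubini's theorem gives
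$$\gamma*\varphi=\Gamma*A\varphi=\varphi-W*A\varphi.$$
Taking Fourier transforms, $\widehat\gamma=1-b|\xi|^\beta\widehat W$. Hence $\int\gamma\,dm_d=\widehat\gamma(0)=1$, and $\widehat\gamma\,\widehat\Phi=\widehat\Phi-\widehat W=\widehat\Gamma$. So $\gamma*\Phi=\Gamma$, and taking gradients yields $\gamma*K=K_1$. This holds at every point, as both sides are continuous.
\end{proof}

\end{document}
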